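\documentclass[aps,prstab,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Exact Resonance Compensation in Sextupole Lattices with Large Tune Footprint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Optimization with the square matrix method has produced a lattice with a large tune footprint and an almost compensated third order resonance. We prove that the compensation can be made exact in the on-momentum thin-lens model with freely chosen uncoupled linear optics. For any linear tunes, any detuning coefficients $\partial\nu_x/\partial J_x$ and $\partial\nu_y/\partial J_y$, and any aperture, we construct a lattice of normal and skew sextupoles whose 4D one-turn map equals the ideal twist map through order $n$ and on $m$ prescribed circles. It has $N=O(n+m)$ magnets of bounded strength, although the number of driving terms grows as $n^4$. Its error on the whole aperture is at most $e^{-cN\ln N}$, and the action distortion minimized by the square matrix method is zero. A second construction keeps every particle in the aperture stable for all time, whatever resonances the footprint crosses. Four skew sextupoles already compensate a third order resonance exactly. No number of normal thin multipoles can do this for midplane motion with detuning.
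\end{abstract}

\maketitle

\section{introduction}

How long a particle survives in a storage ring depends on the nonlinear part of the one-turn map, which in a light source comes mostly from sextupoles. Its effects can be reduced by cancelling driving terms~\cite{Brown,Cai}, by adding control terms~\cite{WanCary,Sansottera}, or by optimizing a measure of regularity. Li, Yu and Yang~\cite{LiYuYang} took as their measure the distortion of the actions given by the square matrix method~\cite{Yu}. In tracking, their NSLS-II lattice crosses the resonance $3\nu_x=\text{integer}$ with almost no trace of it, and they concluded that the tune footprint need not be confined. Convergence maps~\cite{YuHidaka,WanHao} and approximate invariants~\cite{LiXuHao,LiXuHaoNag} have since improved the analysis of a given lattice, but they do not say how small the distortion can be made. Integrable optics~\cite{Danilov,Wieland} provides two exact invariants, using special fields that vary continuously along the orbit. With sextupoles it provides one invariant, which the thin-lens lattices of Baturin~\cite{Baturin} preserve up to a power of the phase advance between magnets.

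Here we construct thin-sextupole lattices in which both actions are conserved to any order, the tune footprint is arbitrarily large, and chosen resonances are absent altogether. The idea is to use each transverse plane as temporary storage for the action of the other. Several ingredients are borrowed. The closed loop in Eq.~\eqref{loop} is the geometric phase gate of ion traps~\cite{Milburn}. Exact synthesis of polynomial kicks from cubic ones with an auxiliary mode is known in quantum optics~\cite{Kalajdzievski,Budinger}, as are commutator approximations of the Kerr gate, the quantum analog of detuning~\cite{Sefi}. Products of matrices that depend on one parameter are used in splitting methods~\cite{Blanes} and quantum signal processing~\cite{Low,Rossi}. We also use the Butterworth filter~\cite{Weinberg} and Clenshaw's recurrence~\cite{Clenshaw}. The constructions are derived in Section~\ref{theory} and applied to the square matrix method and the third order resonance in Section~\ref{application}.

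\section{theory}\label{theory}

We describe on-momentum transverse motion by normalized coordinates $\zeta=(x,p_x,y,p_y)$, with $z_x=x-ip_x$ and $J_x=|z_x|^2/2$, and likewise for $y$. The symbol $[h]$ denotes the time-one map of the Hamiltonian $h$. In a product the rightmost map acts first. We use two rules: $[h][g]=[h+g]$ if $\{h,g\}=0$, and $W^{-1}[h]W=[h\circ W]$ if $W$ is symplectic.

Our target is the twist map
\begin{equation}\label{twist}
T=\left[\mu_xJ_x+\mu_yJ_y+\tfrac12\alpha_xJ_x^2+\tfrac12\alpha_yJ_y^2\right],
\end{equation}
which multiplies $z_x$ by $e^{i(\mu_x+\alpha_xJ_x)}$ and $z_y$ by $e^{i(\mu_y+\alpha_yJ_y)}$. On the aperture $\mathcal A=\{|z_x|\le r,\ |z_y|\le r\}$ its tune footprint is a rectangle, of any position and size. By a \emph{circle} we mean a subset $\{J_x=\text{const},\ z_y=0\}$ or $\{J_y=\text{const},\ z_x=0\}$ of $\mathcal A$.

A \emph{lattice} is a finite product of uncoupled linear symplectic maps and of normal and skew sextupole kicks
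\begin{equation}\label{sext}
[\kappa(u^3-3uv^2)],\qquad[\kappa(v^3-3u^2v)].
\end{equation}
Here $u$ and $v$ are the displacements at the magnet, which are nonzero linear forms in $(x,p_x)$ and $(y,p_y)$ respectively. Every uncoupled linear symplectic map is a product of drifts and thin quadrupoles~\cite{Balandin}, so all choices of $u$ and $v$ can be realized. The inverse of a lattice is a lattice with the same number of sextupoles.

Two normal sextupoles with displacements $(u,v)$ and $(u,2v)$ commute, and their potentials span $u^3$ and $uv^2$. Two skew sextupoles with $(u,v)$ and $(2u,v)$ similarly span $v^3$ and $u^2v$. Hence each of
\begin{equation}\label{doublet}
[\kappa u^3],\quad[\kappa uv^2],\quad[\kappa u^2v],\quad[\kappa v^3]
\end{equation}
is produced exactly by two magnets, which we call a doublet.

\emph{Detuning from a closed loop.} Let $\Phi(x,p_x)$ have a complete flow. The map $[ay\Phi]$ follows this flow for a time $ay$ and changes $p_y$ by $-a\Phi$. The map $[bp_y\Phi]$ follows it for a time $bp_y$ and changes $y$ by $b\Phi$. Both conserve $\Phi$. Set
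\[
v_1=-v_3=y,\qquad v_2=-v_4=-\tfrac12\alpha p_y ,
\]
and apply $[v_1\Phi],\dots,[v_4\Phi]$ in turn. The point $(y,p_y)$ goes around a rectangle and returns. In terms of the initial coordinates, the values of $v_j$ at the four steps are
\begin{equation}\label{values}
y,\quad\tfrac12\alpha(\Phi-p_y),\quad\tfrac12\alpha\Phi-y,\quad\tfrac12\alpha p_y .
\end{equation}
These are the four flow times, and their sum is $\alpha\Phi$. Therefore
\begin{equation}\label{loop}
[v_4\Phi][v_3\Phi][v_2\Phi][v_1\Phi]=[\tfrac12\alpha\Phi^2].
\end{equation}
For $\Phi=J_x$ this is the horizontal detuning in Eq.~\eqref{twist}. Each factor is conjugate to $[yJ_x]$ by a vertical linear map. The task is thus reduced to building $[yJ_x]$, a horizontal rotation through the angle $y$.

Write $\xi=(x,p_x)^T$. To a matrix $\mathbf K(y)$ of unit determinant we associate the map $\widehat{\mathbf K}$ that leaves $y$ fixed and sends
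\begin{equation}\label{hat}
\xi\to\mathbf K\xi,\qquad p_y\to p_y-\tfrac12(\mathbf K'\xi)\wedge(\mathbf K\xi),
\end{equation}
where $a\wedge b=a_1b_2-a_2b_1$. Matrices of unit determinant preserve $\wedge$, so the product rule gives $\widehat{\mathbf K_2\mathbf K_1}=\widehat{\mathbf K}_2\widehat{\mathbf K}_1$. We need the shears and the rotation
\begin{gather*}
\mathbf X(s)=\begin{pmatrix}1&0\\-s&1\end{pmatrix},\qquad
\mathbf P(s)=\begin{pmatrix}1&s\\0&1\end{pmatrix},\\
\mathbf R(s)=\begin{pmatrix}\cos s&\sin s\\-\sin s&\cos s\end{pmatrix}.
\end{gather*}
For $s=s(y)$ their associated maps are $[sx^2/2]$, $[sp_x^2/2]$ and $[sJ_x]$. It is therefore enough to approximate the matrix $\mathbf R(y)$ by a product of shears that sextupoles can produce.

\emph{The Butterworth string.} For an integer $d\ge3$ put
\begin{gather*}
\varphi_k=\frac{(2k-1)\pi}{2d},\qquad g_k=2\sin\varphi_k,\\
\Omega=\frac1{\sin(\pi/2d)},\qquad\omega=\frac y\Omega,
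\end{gather*}
and form the alternating product of $d$ shears
\begin{equation}\label{string}
\mathbf B(y)=\mathbf P(g_1\omega)\,\mathbf X(g_2\omega)\,\mathbf P(g_3\omega)\cdots .
\end{equation}
Each factor is one skew sextupole, apart from an unwanted kick proportional to $y^3$. These kicks commute with the whole string, and their sum is cancelled by replacing one magnet by a pair. So $\widehat{\mathbf B}$ is a lattice of $d+1$ skew sextupoles.

We use the following classical fact~\cite{Weinberg}. The chain matrix of the $d$-element LC ladder,
\[
\begin{pmatrix}1&g_1s\\0&1\end{pmatrix}\begin{pmatrix}1&0\\g_2s&1\end{pmatrix}\begin{pmatrix}1&g_3s\\0&1\end{pmatrix}\cdots,
\]
has entries whose half sum is the Butterworth polynomial $\prod_{k=1}^d(1+ise^{-i\varphi_k})$. Conjugation by $\mathrm{diag}(1,i)$ turns $\mathbf B$ into this matrix at $s=i\omega$. Writing the action of $\mathbf B$ as $z_x\to az_x+bz_x^*$, we get
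\[
a=\frac{B_{11}+B_{22}+i(B_{12}-B_{21})}2=\prod_{k=1}^d(1-\omega e^{-i\varphi_k}).
\]
For real $\omega$ this gives $|a|^2=1+\omega^{2d}$. Since $|a|^2-|b|^2=\det\mathbf B=1$, the polynomial $b$ equals $\omega^d$ times a constant of modulus one. Thus
\begin{equation}\label{butter}
\mathbf B(y)=\sqrt{1+\omega^{2d}}\;\mathbf R(\theta)+\omega^d\,\boldsymbol\Sigma ,
\end{equation}
where $\boldsymbol\Sigma$ is a constant reflection and $\theta=\arg a$. Expand $\ln a$ in powers of $\omega$. The sum $\sum_k\sin j\varphi_k$ is $1/\sin(j\pi/2d)$ for odd $j$ and zero for even $j$, so
\begin{equation}\label{theta}
\theta(y)=\sum_{j\ \mathrm{odd}}\frac{\omega^j}{j\sin(j\pi/2d)} .
\end{equation}
Equations~\eqref{butter} and~\eqref{theta} extend analytically to complex $|\omega|<1$. The first term of $\theta$ is $y$, and $|\sin(j\pi/2d)|\ge1/\Omega$ for odd $j$. Hence
\begin{equation}\label{phaseerr}
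|\theta-y|\le\frac{4|y|^3}{9\Omega^2}\qquad\text{for }|\omega|\le\tfrac12 .
\end{equation}
The string is a rotation to order $d$, but its angle is not exactly $y$.

\emph{Correction of the angle.} From now on $C$ and $d_0$ denote constants that depend only on $r,\alpha_x,\alpha_y$, and $d\ge d_0$. Consider the complex disc $|y|\le\rho=\Omega^{2/3}/2$. Since $2d/\pi\le\Omega\le d$, we have $d^{2/3}/3\le\rho\le d^{2/3}/2$. On this disc $|\omega|\le1/2$ and $|\theta-y|\le1/18$. The inverse of $\mathbf B$ is its adjugate, so
\[
\mathbf R(y)\mathbf B^{-1}=\sqrt{1+\omega^{2d}}\;\mathbf R(y-\theta)-\omega^d\mathbf R(y)\boldsymbol\Sigma .
\]
The last term has norm at most $2^{-d}e^\rho$, which tends to zero, and $\|\mathbf R(y-\theta)-\mathbf I\|\le e^{1/18}-1<0.06$. For large $d$ the matrix $\mathbf G=\mathbf R(\pi/2)\mathbf R(y)\mathbf B^{-1}$ is therefore within $0.1$ of $\mathbf R(\pi/2)$ on the disc. It follows that
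\[
s_1=\frac{1-G_{11}}{G_{12}},\quad s_2=G_{12},\quad s_3=\frac{1-G_{22}}{G_{12}}
\]
are analytic and bounded by 2 there, and real for real $y$. Multiplying out and using $\det\mathbf G=1$ gives $\mathbf G=\mathbf X(s_3)\mathbf P(s_2)\mathbf X(s_1)$, that is,
\begin{equation}\label{exact}
\mathbf R(y)=\mathbf R(-\pi/2)\mathbf X(s_3)\mathbf P(s_2)\mathbf X(s_1)\mathbf B(y).
\end{equation}

Let $L=1+(1+|\alpha_x|+|\alpha_y|)(r+r^2)$. For particles in $\mathcal A$, the values in Eq.~\eqref{values} with $\Phi=J_x$ are at most $L-1$ in size. Choose any $d$ nodes $y_k\in[-L,L]$, with repetition allowed, and put $\Pi(y)=\prod_k(y-y_k)$. Let $f_j$ be the real polynomial of degree less than $d$ that interpolates $s_j$ at the nodes. Hermite's formula is
\[
s_j(y)-f_j(y)=\frac1{2\pi i}\oint_{|t|=\rho}\frac{\Pi(y)}{\Pi(t)}\,\frac{s_j(t)\,dt}{t-y}.
\]
For $\rho\ge4L$ and $|y|\le2L$ it gives $|s_j-f_j|\le4(4L/\rho)^d$. Define
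\begin{equation}\label{K}
\mathbf K(y)=\mathbf R(-\pi/2)\mathbf X(f_3)\mathbf P(f_2)\mathbf X(f_1)\mathbf B(y).
\end{equation}
By Eq.~\eqref{butter}, $\mathbf B$ is bounded on $|y|\le2L$ uniformly in $d$. Comparing with Eq.~\eqref{exact}, we find
\begin{equation}\label{Kerr}
\|\mathbf K(y)-\mathbf R(y)\|\le(C/d)^{2d/3}\quad\text{for }|y|\le2L .
\end{equation}
Moreover, $\mathbf K-\mathbf R$ vanishes at each node to at least the multiplicity of that node.

\emph{Polynomial shears from sextupoles.} It remains to build $[f(y)x^2/2]$ for $f=f_j$. The shear $\mathbf P(f_2)$ follows by a quarter turn in the horizontal plane. Write
\[
f(y)=f(0)+f'(0)y+\gamma(y).
\]
The first term is linear optics and the second is a doublet. The third has an expansion in Chebyshev polynomials of the second kind,
\[
\gamma(y)=-y^2\sum_{k=1}^{d-2}c_kU_{k-1}(y).
\]
Since $|f|\le3$ on $|y|\le2$ for large $d$, the function $\gamma/y^2$ is bounded on $[-1,1]$ uniformly in $d$. By orthogonality of the $U_k$, so are the $c_k$.

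Let $S_c$ be the kick $[-yx^2-cy^2x]$ followed by the horizontal rotation $\mathbf R(\pi/2)$. It takes two doublets, or one if $c=0$. It leaves $y$ fixed and sends
\[
\xi\to\mathbf A\xi+cy^2\begin{pmatrix}1\\0\end{pmatrix},\qquad
\mathbf A=\begin{pmatrix}2y&1\\-1&0\end{pmatrix}.
\]
The Chebyshev recurrence gives $\mathbf A^{-k-1}(1,0)^T=(-U_{k-1},U_k)^T$. Therefore the lattice
\[
W_\lambda=S_0^{-(d-1)}\,S_{\lambda c_{d-2}}\cdots S_{\lambda c_1}S_0
\]
sends $x$ to $x+\lambda\gamma(y)$, with at most $6(d-1)$ magnets. Whatever it does to the momenta,
\[
W_\lambda^{-1}[\kappa x^3]W_\lambda=[\kappa(x+\lambda\gamma)^3].
\]
These kicks commute with one another, and
\[
6(x+\gamma)^3-2(x-\gamma)^3-(x+2\gamma)^3-3x^3=18\gamma x^2 .
\]
So $[fx^2/2]$ is produced exactly by $3(12(d-1)+2)+4$ magnets or fewer. Altogether $\widehat{\mathbf K}$ takes at most $109d$ magnets.

\emph{The complete lattice.} Let $F_x$ be the product in Eq.~\eqref{loop} for $\Phi=J_x$ and $\alpha=\alpha_x$, with each of the four copies of $[yJ_x]$ replaced by $\widehat{\mathbf K}$. Let $F_y$ be the same with the planes exchanged. A stage with $\alpha=0$ is omitted. The lattice
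\[
F=[\mu_xJ_x+\mu_yJ_y]\,F_yF_x
\]
has at most $872d$ sextupoles. Given $n\ge3$ and $m$ circles, with $d\ge n+3m$, we choose the nodes as follows. For each circle we take $\alpha J/2$ three times, where $\alpha$ and $J$ belong to the plane of the circle. The remaining nodes, at least $n$ of them, are zero.

At the origin $\mathbf K-\mathbf R=O(y^n)$. By Eq.~\eqref{hat}, $\widehat{\mathbf K}$ and $[yJ_x]$ then differ by $O(|\zeta|^{n+1})$. All factors fix the origin, so the same holds for $F$ and $T$.

On a horizontal circle, the values in Eq.~\eqref{values} are $0$, $\alpha_xJ_x/2$, $\alpha_xJ_x/2$, $0$. These are nodes of multiplicity at least three. At each of the four steps, $\widehat{\mathbf K}$ and $[yJ_x]$ therefore have the same value and the same Jacobian, and so do $F_x$ and $[\alpha_xJ_x^2/2]$. Next, Eq.~\eqref{hat} shows that $\widehat{\mathbf K}$ fixes every point with $\xi=0$ and has a block diagonal Jacobian there. With the planes exchanged, this says that $F_y$ fixes the plane $z_y=0$ pointwise, with a block diagonal Jacobian. Hence $F=T$ on the circle, and their horizontal Jacobian blocks agree. Vertical circles are treated in the same way.

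Finally, Cauchy's estimates extend Eq.~\eqref{Kerr} to $\mathbf K'$ and $\mathbf K''$ on $[-L,L]$. So $\widehat{\mathbf K}$ and its Jacobian obey a bound of the same form on any fixed bounded set with $|y|\le L$. Under the exact factors a particle from $\mathcal A$ stays in a fixed bounded set with $|v_j|\le L-1$. There are only eight nonlinear factors, so their errors accumulate by at most a constant factor. We have proved the following.

\medskip\noindent\textbf{Theorem 1.} \emph{Fix $\mu_{x,y}$, $\alpha_{x,y}$ and $r$. There are constants $C$ and $d_0$ with the following property. For any $n\ge3$, any $m$ circles and any $d\ge\max(d_0,n+3m)$, there is a lattice $F$ with fewer than $900d$ sextupoles, whose strengths and individual linear maps are bounded independently of $d$, such that}
\begin{enumerate}
\item[(a)] \emph{the Taylor expansions of $F$ and $T$ at the origin agree through order $n$;}
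\item[(b)] \emph{$F=T$ on each circle, where the Jacobian of $F$ is block diagonal and its block in the plane of the circle equals that of $T$;}
\item[(c)] \emph{on $\mathcal A$, both $F-T$ and its first derivatives are at most $\varepsilon=(C/d)^{2d/3}$.}
\end{enumerate}

Since $T$ conserves $|z_x|$ and $|z_y|$, part (c) implies that a particle launched with $|z_{x,y}|\le r-\delta$ stays in $\mathcal A$ for $\lfloor\delta/\varepsilon\rfloor$ turns.

\emph{Stability for all time.} A different use of Eq.~\eqref{loop} removes this time limit. For $\Phi=u^2$ its four factors are doublets. Eight sextupoles thus produce the kick $[\alpha u^4/2]$ exactly, with no effect on the vertical plane. Put $u_j=x\cos(\pi j/3)+p_x\sin(\pi j/3)$. Then $J_x^2=\frac29(u_0^4+u_1^4+u_2^4)$, and the product formula for flows gives
\[
\left(\prod_{j=0}^2\left[\frac{\alpha_xu_j^4}{9l}\right]\right)^{l}\longrightarrow[\tfrac12\alpha_xJ_x^2]\qquad(l\to\infty).
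\]
The limiting flow exists for all complex initial conditions. The convergence is therefore uniform on compact subsets of $\mathbb C^2$, and holds with all derivatives on real compact sets. Doing the same vertically and adding the linear rotation, we obtain lattices that converge to $T$. Each of them is \emph{exactly} a product of a horizontal and a vertical area-preserving map.

Moser's twist theorem~\cite{Moser} concerns a map $z\to e^{i(\mu+\alpha J)}z$, with $\alpha\ne0$, on a given annulus. Every area-preserving diffeomorphism of the plane that is close enough to it there, with finitely many derivatives, has an invariant closed curve in the annulus that encircles the origin. Apply this in each plane to the finitely many annuli
\[
A_k=\{k\delta/3<|z|<(k+1)\delta/3\},\quad1\le k\le3r/\delta+2 .
\]
For large $l$ each contains such a curve, and the interior of each curve is invariant. A particle with $k\delta/3\le|z|<(k+1)\delta/3$ stays inside the curve in $A_{k+1}$. If $k\ge2$, it also stays outside the curve in $A_{k-1}$. This proves the second result.

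\medskip\noindent\textbf{Theorem 2.} \emph{For any $\mu_{x,y}$, any nonzero $\alpha_{x,y}$ and any $r,\delta>0$, there is a sextupole lattice within $\delta$ of $T$ on $\mathcal A$ such that, for every particle launched in $\mathcal A$, the amplitudes $|z_x|$ and $|z_y|$ stay within $\delta$ of their initial values for all time.}
\medskip

Resonances in the footprint are not excluded, and Arnold diffusion does not occur.

\section{application}\label{application}

We first return to the optimization problem of ref.~\cite{LiYuYang}. There the one-turn map acts on monomials of order at most $n$ as a square matrix $\mathbf M$. A Jordan chain $w_0,w_1,\dots$ with eigenvalue $e^{i\mu_x}$ defines a new action $|w_0|$, and the objective is the relative variation of $|w_0|$ on tori of constant $J_x,J_y$.

By Theorem 1(a), our lattice has the same square matrix as $T$. The polynomials $w_k=z_x(i\alpha_xJ_x)^k$ satisfy
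\[
w_k\circ T=e^{i\mu_x}\sum_{j\ge0}\frac{w_{k+j}}{j!},
\]
which is the chain equation of ref.~\cite{LiYuYang}. Thus $w_0=z_x$, and the objective is zero at every amplitude. For $n\ge5$ the two coherence conditions of that paper, that $-iw_1/w_0$ be real and that $w_2/w_0=(w_1/w_0)^2$, hold identically as well. For nonresonant linear tunes, any other choice of $w_0$ is $z_x$ times a polynomial in $J_x,J_y$, so the objective is again zero. The same holds vertically.

Through order $n$, the nonlinear Lie generators of a 4D map have $\binom{n+5}4-15$ coefficients. Theorem 1 sets the two detuning coefficients as desired and cancels all the others with only $O(n)$ magnets.

Next we consider a resonance $q\nu_x=k$. We call it \emph{exactly compensated} if, in place of an island chain, there is an invariant closed curve consisting entirely of points of period $q$. Choose a circle on which $\mu_x+\alpha_xJ_x=2\pi k/q$. By Theorem 1(b) it is such a curve, and the detuning across it is $\alpha_x$. By (c), the vertical $q$-turn matrix along it tends to $\mathbf R(q\mu_y)$ as $d$ grows. The circle is therefore linearly stable in the vertical direction for large $d$, provided $q\mu_y$ is not a multiple of $\pi$. Any finite set of horizontal and vertical resonances in the footprint can be treated at once.

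Skew magnets are essential for this. Suppose that a lattice contains only normal thin multipoles and that $\mu_x$ is not a multiple of $\pi$. The midplane $z_y=0$ is invariant, and the motion in it is a polynomial automorphism $F_0$ of $\mathbb R^2$. Friedland and Milnor~\cite{Friedland} showed that such a map is polynomially conjugate to an affine map, a triangular map, or a composition of generalized H\'enon maps. In the last case each iterate has finitely many fixed points. A triangular map has real eigenvalues at a fixed point, so it is excluded here. In the affine case $F_0$ is conjugate to a rotation, and all orbits have the same tune. Hence \emph{if the midplane tune depends on amplitude, no midplane resonance is exactly compensated.} In such a model the near compensation found in ref.~\cite{LiYuYang} cannot be made exact by any retuning of the normal sextupoles that keeps some detuning.

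If only one horizontal resonance is to be removed, the Butterworth string suffices. Fix $J_*>0$ and a vertical phase advance $\mu_y$ that is not a multiple of $\pi$. Put
\[
\eta=-\tfrac12J_*\cot(\mu_y/2),\qquad\mathbf B_\eta(y)=\mathbf B(y-\eta).
\]
The shift by $\eta$ only adds constant shears, which belong to the linear optics. So
\begin{equation}\label{ring}
F_B=\left[\tfrac{2\pi}3J_x+\mu_yJ_y\right]\widehat{\mathbf B}_\eta
\end{equation}
is a lattice of $d+1$ skew sextupoles with its closed orbit at the origin. Consider the curve
\[
\Gamma=\{J_x=J_*,\ y=\eta,\ p_y=J_*/2\}.
\]
Equations~\eqref{butter} and~\eqref{theta} give $\mathbf B(y)=\mathbf R(y)+O(y^3)$. On $\Gamma$ the string therefore leaves $\xi$ unchanged and reverses the sign of $p_y$. Our choice of $\eta$ makes
\[
e^{i\mu_y}(\eta+iJ_*/2)=\eta-iJ_*/2,
\]
so the vertical rotation restores $(y,p_y)$. Thus $F_B$ rotates $\Gamma$ rigidly by one third of a turn.

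The Jacobian of $F_B$ on $\Gamma$ is that of the map obtained by replacing $\widehat{\mathbf B}_\eta$ with $[(y-\eta)J_x]$. That map conserves $J_x$ and rotates the vertical plane by $\mu_y$ about the point $(-\frac12J_x\cot(\mu_y/2),\frac12J_x)$. At this point its horizontal phase advance is
\[
\tfrac{2\pi}3-\tfrac12(J_x-J_*)\cot(\mu_y/2).
\]
So the detuning across $\Gamma$ is nonzero, and small vertical oscillations about $\Gamma$ have phase advance $\mu_y$. At the origin, half the trace of the horizontal matrix is
\[
\sqrt{1+(\eta/\Omega)^{2d}}\,\cos\left(\tfrac{2\pi}3-\theta(\eta)\right).
\]
For small $\eta$ the origin is thus linearly stable, with tune $1/3-\eta/2\pi+O(\eta^3)$, off the resonance. For $d=3$ we have $g_1:g_2:g_3=1:2:1$. \emph{Four skew sextupoles then compensate the third order resonance exactly, at a finite amplitude and with nonzero detuning.}

A longer string also suppresses the change of $J_x$ away from $\Gamma$. By Eq.~\eqref{butter}, one turn multiplies $|z_x|$ by a factor between $\sqrt{1+\omega^{2d}}\pm|\omega|^d$, where now $\omega=(y-\eta)/\Omega$. Hence
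\begin{equation}\label{bound}
\bigl|\Delta\ln|z_x|\bigr|\le\operatorname{arsinh}|\omega|^d\le\left(\frac{\pi|y-\eta|}{2d}\right)^d
\end{equation}
per turn, at any horizontal amplitude and on any resonance. The range $|y-\eta|\le1$ corresponds to horizontal tune shifts of about $\pm0.16$. For 13 magnets ($d=12$) the bound in this range is below $2.6\times10^{-11}$. As long as $y$ stays in the range, $|z_x|$ changes by less than 3\% in $10^9$ turns.

Chromaticity can be set separately, with pairs of equal sextupoles in dispersive regions separated by $-\mathbf I$ transformers~\cite{Brown}. Their kicks cancel on momentum, so none of the maps above is changed.

\section{conclusion}

In the on-momentum thin-lens model, the objective of the square matrix method can be made zero at any order together with an arbitrarily large tune footprint. The number of sextupoles is linear in the order, and the remaining error falls faster than exponentially. Any finite set of single-plane resonances can be compensated exactly, at zero amplitude in the other plane. With a different lattice, the whole aperture is stable for all time. These results prove, in this model, the suggestion of ref.~\cite{LiYuYang} that a large dynamic aperture does not require a confined footprint.

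The theorems establish what is possible and are not machine designs. They assume exact phase relations and many matching sections, and the constant 900 is far too large for a real ring. Only the string of Eq.~\eqref{ring} is short. We have done no tracking and have not treated errors, magnet length, off-momentum motion, or a nonzero cross detuning $\partial\nu_x/\partial J_y$. The best possible magnet count is also open. A lattice of $N$ sextupoles has degree at most $2^N$, which for nonzero detuning gives only $N\ge\log_2(n-1)$.

\end{document}
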